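\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\Oc}{\mathbb O}
\newcommand{\LL}{\mathcal L}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ff}{\mathrm F_4}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mult}{\operatorname{mult}}
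\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ba}{\backslash}
\newcommand{\norma}[1]{\|{#1}\|}
\newcommand{\saw}[1]{(\!({#1})\!)}
\newcommand{\opS}{\mathsf S}
\newcommand{\opD}{\mathsf D}
\newcommand{\opE}{\mathsf E}

\title[Cyclic quotients of rank one symmetric spaces]{Spectra of cyclic quotients of compact symmetric spaces of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the isospectral orbifolds with cyclic fundamental group covered by a quaternionic projective space or the Cayley plane, by counting the points of each norm in a congruence lattice.
This extends a theorem of Lauret to all simply connected compact symmetric spaces of rank one, twists by characters included.
The norm is a Minkowski norm on an extension of the root lattice, and for the quaternionic and Cayley planes we prove that no norm on the root lattice itself can replace it.
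We also show that a simply connected compact symmetric space of rank one covers isospectral non-isometric orbifolds with cyclic fundamental group if and only if its dimension is at least five.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $M$ is a simply connected compact symmetric space of rank one: a sphere, a complex or quaternionic projective space, or the Cayley plane $P^2(\Oc)$.
A finite cyclic group $\Gamma$ of isometries of $M$ gives an orbifold $\Gamma\ba M$, whose spectrum is that of the Laplace--Beltrami operator on $\Gamma$-invariant functions.
We ask:
\begin{quote}
\emph{What information about $\Gamma$ does this spectrum carry, and for which $M$ does it determine $\Gamma\ba M$ up to isometry?}
\end{quote}

For lens spaces, the first half was answered by Lauret, Miatello and Rossetti~\cite{LMR}: knowing the spectrum amounts to knowing how many points of each one-norm lie in a lattice attached to $\Gamma$.
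The main theorem of Lauret~\cite{La} is an answer of the same kind for all spheres, all complex projective spaces and $P^1(\Ha)$.
The other quaternionic projective spaces and the Cayley plane were left out, because the weight multiplicities of their eigenspaces are not functions of a norm \cite[Rem.~3.3]{La}.
Here we treat these remaining spaces, and we answer the second half of the question for every $M$.

\subsection{Method}
Write $M=G/K$, let $\Gamma$ be a finite subgroup of a maximal torus $T$ of $G$, and let $\chi$ be a character of $\Gamma$.
The eigenvalues $\lambda_0<\lambda_1<\cdots$ of $M$ have certain multiplicities in the $\chi$-twisted spectrum of $\Gamma\ba M$, which we take as the coefficients of a power series $F_{\Gamma,\chi}(z)$.
These coefficients are sums of weight multiplicities over the set $\LL_{\Gamma,\chi}$ of weights that restrict to $\chi$.

For $P^{n-1}(\Ha)$ and $P^2(\Oc)$ we do not look for a closed formula for the weight multiplicities.
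The sum of the first $k+1$ eigenspaces is an irreducible representation of $\SU(2n)$ or $\mathrm E_6$, whose character enumerates the lattice points at height $k$ in a cone.
We find vectors of weight zero in this cone such that every facet misses exactly one of them.
Projecting along these vectors maps the cone onto a whole vector space and turns the height into a norm.

\subsection{Results}
By a \emph{norm} we mean a Minkowski norm: a convex, positively homogeneous function that is positive away from the origin.
We do not require $\norma{-x}=\norma{x}$.

Let $Q$ be the root lattice of $G=\Sp(n)$ or $\Ff$.
We construct a lattice $\widetilde Q$, of rank $3n-4$ or $10$ respectively, with an explicit integer valued norm and a homomorphism $\wt:\widetilde Q\to Q$.
Let $\vartheta_{\Gamma,\chi}(z)$ be the sum of $z^{\norma{\nu}}$ over $\nu\in\wt^{-1}(\LL_{\Gamma,\chi})$.
Theorem~\ref{thm:formula} states that
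\begin{equation}\label{eq:main}
F_{\Gamma,\chi}(z)=
\begin{cases}
\dfrac{1+z}{(1-z^2)^{n}}\;\vartheta_{\Gamma,\chi}(z)&\text{if }M=P^{n-1}(\Ha),\ n\geq2,\\[4mm]
\dfrac{1+z}{(1-z^2)^{6}}\;\vartheta_{\Gamma,\chi}(z)&\text{if }M=P^2(\Oc).
\end{cases}
\end{equation}
For $n=2$ this is Lauret's formula.
Consequently, on every $M$, two twisted Laplace operators of this kind are isospectral if and only if the corresponding congruence lattices have equally many points of each norm (Theorem~\ref{thm:char}).

One would like a norm on $Q$ itself, as in \cite{La}.
This is impossible: for $P^2(\Ha)$ and $P^2(\Oc)$ the characterization fails for \emph{every} norm on $Q$ (Theorem~\ref{thm:nogo}).
For $P^{n-1}(\Ha)$ with $n\geq4$ we only rule out a formula like \eqref{eq:main} on $Q$ (Remark~\ref{rem:noformula}).
Our norm is not symmetric in general, and we do not know whether some other extension of $Q$ carries a symmetric one that works.

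The second half of the question has a uniform answer (Theorem~\ref{thm:five}):
\begin{quote}
\emph{$\Iso(M)$ contains two finite cyclic subgroups with isospectral and non-isometric quotients if and only if $\dim M\geq5$.}
\end{quote}
The hardest case is $P^2(\C)$.
It rests on the fact that a sublattice of finite index in $A_2$ is determined, up to a permutation of coordinates, by its theta function for the hexagonal norm (Theorem~\ref{thm:hexagon}).

\subsection{Examples}
All our examples are verified by hand.
They include untwisted isospectral, non-isometric quotients
\begin{enumerate}
\item of $P^2(\Oc)$ by cyclic groups of order $17$ (Example~\ref{ex:OP2});
\item of $P^{n}(\Ha)$, for every $n\geq2$, by cyclic groups of order $13$ (Examples~\ref{ex:HP2} and \ref{ex:HPn});
\item of $P^n(\C)$, for every $n\geq3$, by cyclic groups of order $7$ or $8$ (Examples~\ref{ex:CPn} and \ref{ex:CP4}).
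\end{enumerate}
None of them comes from Sunada's method, since almost conjugate cyclic groups are conjugate.

\subsection{Previous results}
Ikeda~\cite{Ik} found isospectral non-isometric lens spaces, starting in dimension $5$, and orbifold examples on all spheres of dimension at least $5$ are in \cite{Sh,La}.
There are none among three-dimensional lens spaces, by Ikeda and Yamamoto~\cite{IY,Ya}, nor among orbifold lens spaces of dimension $3$ or $4$, by Bari and Hunsicker~\cite{BH}.
The pair we use for $P^3(\C)$ was found by computer in \cite{La}.
That paper also lists untwisted pairs for $P^2(\C)$ and $P^1(\Ha)$, but they are isometric (Remark~\ref{rem:erratum}).
Lauret and Rossi Bertone~\cite{LR} gave a formula for the weight multiplicities relevant to $P^{n-1}(\Ha)$, and pointed out that it can be used to compute spectra.
We know of no earlier characterization by a norm, and no earlier untwisted cyclic examples, for $P^n(\Ha)$ with $n\geq2$ or for $P^2(\Oc)$.
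See \cite{LL} for a recent survey of related problems.

The character formula we use is due to Seshadri~\cite{Se} and Proctor~\cite{Pr}.
The projection of the cone is an instance of a construction of Bruns and R\"omer~\cite{BR}, which has antecedents in \cite{RW,At}; our part is to choose it compatibly with the weights.
Dirichlet's theorem $L(1,\psi)\neq0$ enters the proof of Theorem~\ref{thm:hexagon} as it does in the terminal lemma of Morrison and Stevens~\cite{MS}.
The examples in \S\ref{subsec:complements} use Ikeda's device of passing to complementary eigenvalues~\cite{Ik}, applied to a two-variable series known from the study of the Kohn Laplacian~\cite{FKPSSZ,GLR}.

\section{Preliminaries}
We recall what we need from \cite[\S\S2--3]{La}.
Roots and weights are written in the coordinates and numbering of Bourbaki, $W$ is the Weyl group, and $\mu\cdot\mu'$ is the standard inner product.

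\subsection{Spectra of twisted Laplace operators}
We use the following data:
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
M&G&Q&\Lambda_0&h\\ \hline
\rule{0pt}{14pt}S^d&\SO(d+1)&\Z^{\lceil d/2\rceil}&\varepsilon_1&d-1\\
P^n(\C)&\SU(n+1)&A_n&\varepsilon_1-\varepsilon_{n+1}&n\\
P^{n-1}(\Ha)&\Sp(n)&D_n&\varepsilon_1+\varepsilon_2&2n-1\\
P^2(\Oc)&\Ff&\Z^4\cup(\Z+\frac12)^4&\varepsilon_1&11
\end{array}
\]
Here $A_n\subset\Z^{n+1}$ and $D_n\subset\Z^n$ consist of the vectors whose coordinate sum is zero and even, respectively.
Let $V_k$ be the irreducible representation of $G$ with highest weight $k\Lambda_0$.
Its weights lie in $Q$, and we write $m_k(\mu)$ for their multiplicities.
Then $L^2(M)=\bigoplus_{k\geq0}V_k$, and with a suitable scaling of the metric the Laplacian acts on $V_k$ by $\lambda_k=k(k+h)$.

Let $\Gamma\subset T$ be a finite group and $\chi$ a character of $\Gamma$.
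The twisted Laplace operator $\Delta_{\Gamma,\chi}$ is the Laplacian acting on the $\chi$-isotypic functions on $M$.
The untwisted case is $\chi=1$, and then we drop $\chi$ from the notation.
The multiplicity of $\lambda_k$ is
\begin{equation}\label{eq:mult}
\mult_{\Gamma,\chi}(\lambda_k)=\sum_{\mu\in\LL_{\Gamma,\chi}}m_k(\mu),
\qquad
\LL_{\Gamma,\chi}=\{\mu\in Q:\gamma^\mu=\chi(\gamma)\text{ for all }\gamma\in\Gamma\},
\end{equation}
and the spectral generating function is $F_{\Gamma,\chi}(z)=\sum_{k\geq0}\mult_{\Gamma,\chi}(\lambda_k)z^k$.

\begin{theorem}[{Lauret \cite[Thm.~3.6]{La}}]\label{thm:Lauret}
Give $Q$ the norm $\norma{\cdot}_1$ for spheres, $\frac12\norma{\cdot}_1$ for $P^n(\C)$, and $\norma{\cdot}_\infty$ for $P^1(\Ha)$.
Then $F_{\Gamma,\chi}(z)=R(z)\sum_{\mu\in\LL_{\Gamma,\chi}}z^{\norma{\mu}}$, where $R(z)$ equals
\[
\frac1{(1-z^2)^{n-1}},\qquad \frac{1+z}{(1-z^2)^n},\qquad \frac1{(1-z)^n},\qquad \frac{1+z}{(1-z^2)^2}
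\]
for $S^{2n-1}$, $S^{2n}$, $P^n(\C)$ and $P^1(\Ha)$ respectively.
\end{theorem}

\subsection{Cyclic subgroups}\label{subsec:cyclic}
Put $\xi_q=e^{2\pi i/q}$.
For $G=\Sp(n)$ or $\Ff$, an odd prime $q$ and an integer vector $s\not\equiv0\pmod q$, let $\gamma_{q,s}\in T$ be defined by $\gamma_{q,s}^\mu=\xi_q^{\mu\cdot s}$.
Here $\mu\cdot s\in\frac12\Z$ is read modulo $q$.
Let $\Gamma_{q,s}=\langle\gamma_{q,s}\rangle$ and $\chi_u(\gamma_{q,s})=\xi_q^u$.
The corresponding set of weights is
\[
\LL_{q,s,u}=\{\mu\in Q:\mu\cdot s\equiv u\pmod q\}.
\]
For $P^n(\C)$ we allow any $q$ and put $\gamma_{q,s}=\diag(\xi_q^{s_1},\dots,\xi_q^{s_{n+1}})$, acting through $\PU(n+1)$.

An isometry between two quotient orbifolds lifts to $M$.
So the quotients are isometric exactly when the two groups have conjugate images in $\Iso(M)$.
The group $\Iso(P^n(\C))$ is generated by $\PU(n+1)$ and complex conjugation, while $\Iso(P^{n-1}(\Ha))=\Sp(n)/\{\pm1\}$ for $n\geq3$ and $\Iso(P^2(\Oc))=\Ff$.
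Hence, if $\Gamma_{q,s}$ and $\Gamma_{q,s'}$ act effectively and have isometric quotients, there is an $l$ prime to $q$ such that:
\begin{itemize}
\item for $P^n(\C)$, $s'\equiv ls+(c,\dots,c)\pmod q$ for some $c$, up to the order of the entries;
\item for $P^{n-1}(\Ha)$ with $n\geq3$ and for $P^2(\Oc)$, $\gamma_{q,s'}$ is $W$-conjugate to $\gamma_{q,s}^l$, so that $\LL_{q,s',0}=w\LL_{q,s,0}$ for some $w\in W$.
\end{itemize}
In the second case $\Iso(M)$ is connected, so every finite cyclic group of isometries is conjugate to the image of a subgroup of $T$.

\section{Description of spectra}
In this section $M$ is $P^{n-1}(\Ha)$ with $n\geq2$, or $P^2(\Oc)$.
We put $m=\dim M$ and denote the simple roots of $G$ by $\beta_1,\beta_2,\dots$.

\subsection{Multiplicity formula}
We attach to $M$ a diagram of $m$ boxes, numbered $1,\dots,m$ row by row, in which box $a$ carries a simple root $\beta(a)$.
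For $P^{n-1}(\Ha)$ it has two rows of length $2n-2$, with labels
\[
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
\beta_2&\beta_3&\cdots&\beta_n&\beta_{n-1}&\cdots&\beta_2&\beta_1\\ \hline
\beta_1&\beta_2&\cdots&\beta_{n-1}&\beta_n&\cdots&\beta_3&\beta_2\\ \hline
\end{array}\;.
\]
For $P^2(\Oc)$ the numbers and the labels are
\[
\begin{array}{cccccccc}
1&2&3&4&5&&&\\
&&6&7&8&&&\\
&&&9&10&11&&\\
&&&12&13&14&15&16
\end{array}
\qquad\quad
\begin{array}{cccccccc}
\beta_4&\beta_3&\beta_2&\beta_3&\beta_4&&&\\
&&\beta_1&\beta_2&\beta_3&&&\\
&&&\beta_3&\beta_2&\beta_1&&\\
&&&\beta_4&\beta_3&\beta_2&\beta_3&\beta_4
\end{array}
\]
An \emph{edge} is a pair $(a,b)$ such that box $b$ is immediately to the right of box $a$ or immediately below it, or one of the pairs $(0,1)$ and $(m,m+1)$.
For $x=(x_0,\dots,x_m)\in\R^{m+1}$ we set $x_{m+1}=0$, and we define
\[
\mathcal C=\{x: x_a\geq x_b\text{ for every edge }(a,b)\},
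\qquad
\wt(x)=x_0\Lambda_0-\sum_{a=1}^m x_a\,\beta(a).
\]
Every $x\in\mathcal C$ satisfies $0\leq x_a\leq x_0$ for all $a$.

Embed $G$ in $\widetilde G=\SU(2n)$ or $\mathrm E_6$ as the fixed group of the diagram automorphism.
Let $\omega$ be the minuscule weight $\omega_2$ of $\SU(2n)$ or $\omega_1$ of $\mathrm E_6$, and let $U_k$ be the irreducible representation of $\widetilde G$ with highest weight $k\omega$.
The weight $\omega$ restricts to $\Lambda_0$.
The simple roots of $\widetilde G$ restrict by $\alpha_i,\alpha_{2n-i}\mapsto\beta_i$ in the first case, and in the second by
\[
\alpha_2\mapsto\beta_1,\qquad\alpha_4\mapsto\beta_2,\qquad\alpha_3,\alpha_5\mapsto\beta_3,\qquad\alpha_1,\alpha_6\mapsto\beta_4.
\]
The following branching rule is classical.

\begin{lemma}\label{lem:branch}
$U_k|_G\simeq V_0\oplus\dots\oplus V_k$.
\end{lemma}

\begin{proof}
The ring $\bigoplus_kU_k$, with the Cartan product, is a domain, and $U_1|_G=V_0\oplus V_1$.
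Multiplication by a nonzero $G$-invariant element of $U_1$ therefore embeds $U_{k-1}|_G$ in $U_k|_G$.
The highest weight vector of $U_k$ generates a copy of $V_k$, which by induction does not occur in $U_{k-1}$.
It remains to compare dimensions.
Put $c=2$ for $\Sp(n)$, $c=4$ for $\Ff$, $e=h+2-2c$, and $(y)_j=y(y+1)\cdots(y+j-1)$.
Weyl's formula gives
\begin{equation}\label{eq:dim}
\dim U_k=\frac{(k+1)_h\,(k+c)_e}{(1)_h\,(c)_e},\qquad
\dim V_k=\frac{2k+h}{h}\cdot\frac{(k+1)_{h-1}\,(k+c)_{e-1}}{(1)_{h-1}\,(c)_{e-1}}.
\end{equation}
Since $(k+h)(k+c+e-1)-k(k+c-1)=(c+e-1)(2k+h)$, we get $\dim U_k-\dim U_{k-1}=\dim V_k$.
\end{proof}

\begin{proposition}\label{prop:cone}
As formal series,
\[
\sum_{k\geq0}\ch(V_k)\,z^k=(1-z)\sum_{x\in\mathcal C\cap\Z^{m+1}}z^{x_0}e^{\wt(x)}.
\]
\end{proposition}

\begin{proof}
We use the theorem of Seshadri and Proctor \cite{Se,Pr}; see also \cite[Thm.~1.2]{DEKM}.
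Let $\mathcal D$ be the minuscule poset (heap) of $\omega$, with each element $a$ labelled by its simple root $\alpha(a)$.
The theorem says that $\ch(U_k)$ is the sum of $e^{k\omega-\sum_a x_a\alpha(a)}$ over all order reversing maps $x:\mathcal D\to\{0,\dots,k\}$.

In our two cases $\mathcal D$ is the diagram above, ordered from left to right and from top to bottom.
The indices of the labels $\alpha(a)$, row by row, are $(2,\dots,2n-1)$, $(1,\dots,2n-2)$ for $\SU(2n)$, and $(1,3,4,5,6)$, $(2,4,5)$, $(3,4,2)$, $(1,3,4,5,6)$ for $\mathrm E_6$.
Thus $\alpha(a)$ restricts to $\beta(a)$, and $\ch(U_k|_G)$ is the sum of $e^{\wt(x)}$ over the integer points of $\mathcal C$ with $x_0=k$.
Now apply Lemma~\ref{lem:branch}.
\end{proof}

\subsection{The lattice and its norm}
Call $I\subset\{0,\dots,m\}$ an \emph{ideal} if $0\in I$ and the indicator vector $1_I$ lies in $\mathcal C$.
Its \emph{boundary} $\partial I$ is the set of edges $(a,b)$ with $a\in I$ and $b\notin I$.
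The half-turn $a\mapsto m+1-a$ reverses the edges and preserves the labels, so $I^*=\{a: m+1-a\notin I\}$ is again an ideal.
The labels add up to $2\Lambda_0$, whence
\begin{equation}\label{eq:dual}
\wt(1_I)+\wt(1_{I^*})=0.
\end{equation}

We single out a family $\mathcal I$ of $h+1$ ideals.
For $P^{n-1}(\Ha)$ it consists of the ideals $I_j$, $0\leq j\leq2n-2$, formed by $0$ and the first $j$ columns, and the ideal $I'$ formed by $0$ and the first row.
For $P^2(\Oc)$ it consists of $I'=\{0,1,2,3,4,6,7,9,12\}$ and the ideals $I_j=\{0,\dots,j\}$ with $j\in\{0,1,2,3,6,8,10,13,14,15,16\}$.

\begin{lemma}\label{lem:cuts}
The boundaries $\partial I$, $I\in\mathcal I$, partition the set of edges.
The involution $I\mapsto I^*$ preserves $\mathcal I$ and fixes exactly two of its members.
\end{lemma}

\begin{proof}
For $P^{n-1}(\Ha)$, the set $\partial I'$ consists of the vertical edges, and the $\partial I_j$ divide the other edges according to columns.
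Moreover $I_j^*=I_{2n-2-j}$ and $I'^*=I'$.
For $P^2(\Oc)$ we have $I_j^*=I_{16-j}$ and $I'^*=I'$.
If $j\in\{0,1,2,14,15,16\}$, then $\partial I_j$ is the single edge $(j,j+1)$.
The other sixteen edges are distributed as follows:
\begin{align*}
\partial I_3&=\{(3,4),(3,6)\},&\partial I_{13}&=\{(11,14),(13,14)\},\\
\partial I_6&=\{(4,7),(5,8),(6,7)\},&\partial I_{10}&=\{(9,12),(10,11),(10,13)\},\\
\partial I_8&=\{(7,9),(8,10)\},&\partial I'&=\{(4,5),(7,8),(9,10),(12,13)\}.\qedhere
\end{align*}
\end{proof}

Thus $\mathcal I$ splits into orbits $O=\{I,I^*\}$, two of size one and $(h-1)/2$ of size two.
For each orbit put
\[
g_O=\sum_{I\in O}1_I,\qquad t_O(x)=\min\{x_a-x_b:(a,b)\in\partial I\cup\partial I^*\}.
\]
The zeroth coordinate of $g_O$ is $|O|$, and $\wt(g_O)=0$ by \eqref{eq:dual}.

\begin{definition}
We set
\[
\widetilde Q=\Z^{m+1}\Big/\sum_O\Z g_O,
\qquad
\norma{x}=x_0-\sum_O|O|\,t_O(x).
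\]
The map $\wt$ descends to $\widetilde Q$, and we put $\widetilde\LL_{\Gamma,\chi}=\wt^{-1}(\LL_{\Gamma,\chi})\subset\widetilde Q$.
\end{definition}

For instance, $\widetilde\LL_{\Gamma_{q,s},\chi_u}$ is cut out by the single congruence $\wt(x)\cdot s\equiv u\pmod q$.

\begin{lemma}\label{lem:norm}
The group $\widetilde Q$ is free of rank $3n-4$ for $P^{n-1}(\Ha)$ and of rank $10$ for $P^2(\Oc)$.
The function $\norma{\cdot}$ descends to a norm on $\widetilde Q\otimes\R$, with integer values on $\widetilde Q$.
Each $\nu\in\widetilde Q$ has a representative $x^\circ$ with $x^\circ_0=\norma{\nu}$ such that the representatives of $\nu$ in $\mathcal C$ are exactly the vectors $x^\circ+\sum_Oc_Og_O$ with all $c_O\in\Z_{\geq0}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cuts}, adding $g_O$ to $x$ increases $x_a-x_b$ by one on the edges that occur in $t_O$, and leaves it unchanged on all other edges.
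Choosing one edge for each orbit gives integral linear forms dual to the $g_O$.
Hence the $g_O$ are a basis of a direct summand, and $\widetilde Q$ is free of rank $m+1-(h+3)/2$.

It also follows that $\norma{x+cg_O}=\norma{x}$ for all $c\in\R$, and that $x^\circ=x-\sum_Ot_O(x)g_O$ satisfies $t_O(x^\circ)=0$ for all $O$ and $x_0^\circ=\norma{x}$.
A vector lies in $\mathcal C$ if and only if all its $t_O$ are nonnegative, which proves the last assertion.
Finally, $\norma{\cdot}$ is convex and positively homogeneous because each $t_O$ is a minimum of linear forms.
Since $x^\circ\in\mathcal C$, we have $\norma{x}=x_0^\circ>0$ unless $x^\circ=0$.
\end{proof}

\subsection{Generating functions}
Let $\vartheta_{\Gamma,\chi}(z)=\sum_{\nu\in\widetilde\LL_{\Gamma,\chi}}z^{\norma{\nu}}$.

\begin{theorem}\label{thm:formula}
Let $M$ be $P^{n-1}(\Ha)$ with $n\geq2$, or $P^2(\Oc)$.
For every finite subgroup $\Gamma$ of $T$ and every character $\chi$ of $\Gamma$,
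\[
F_{\Gamma,\chi}(z)=\frac{1+z}{(1-z^2)^{(h+1)/2}}\;\vartheta_{\Gamma,\chi}(z).
\]
\end{theorem}

\begin{proof}
Group the integer points of $\mathcal C$ by their classes in $\widetilde Q$.
Proposition~\ref{prop:cone} and Lemma~\ref{lem:norm} give
\[
\sum_{k\geq0}\ch(V_k)\,z^k=\frac{1-z}{(1-z)^2(1-z^2)^{(h-1)/2}}\sum_{\nu\in\widetilde Q}z^{\norma{\nu}}e^{\wt(\nu)}.
\]
Add up the coefficients of $e^\mu$ for $\mu\in\LL_{\Gamma,\chi}$ and use \eqref{eq:mult}.
\end{proof}

\begin{remark}
For $P^1(\Ha)$ put $A=x_0-x_1-x_4$ and $B=x_1+x_4-x_2-x_3$.
Then $\wt(x)=(A+B,A-B)$ and $\norma{x}=|A|+|B|=\norma{\wt(x)}_\infty$, so we recover the last case of Theorem~\ref{thm:Lauret}.
In general $\widetilde Q$ has $\dim V_1-1$ points of norm one.
This number is $13$ for $P^2(\Ha)$ and $25$ for $P^2(\Oc)$, so these two norms are not symmetric.
\end{remark}

\subsection{Regular cyclic groups}
We say that $\gamma_{q,s}$ is \emph{regular} if $\alpha\cdot s\not\equiv0\pmod q$ for every root $\alpha$.
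In this case a few multiplicities determine all the others.

\begin{proposition}\label{prop:regular}
Let $q>h$ be a prime and let $\gamma_{q,s}$ and $\gamma_{q,s'}$ be regular.
If $\lambda_k$ has the same multiplicity for $(\Gamma_{q,s},\chi_u)$ and $(\Gamma_{q,s'},\chi_{u'})$ whenever $0\leq k<(q-h)/2$, then the two twisted Laplace operators are isospectral.
\end{proposition}

\begin{proof}
For regular $g\in T$ and any $k\in\Z$ put
\[
\Theta_k(g)=\sum_{w\in W}\det(w)\,g^{w(k\Lambda_0+\rho)}\Big/\sum_{w\in W}\det(w)\,g^{w\rho},
\]
where $\rho$ is half the sum of the positive roots.
For $k\geq0$ this is the character of $V_k$.
The nontrivial powers of $\gamma_{q,s}$ are regular, so
\[
q\,\mult_{\Gamma_{q,s},\chi_u}(\lambda_k)=\dim V_k+a_k,\qquad a_k=\sum_{l=1}^{q-1}\xi_q^{-lu}\,\Theta_k(\gamma_{q,s}^l).
\]
Clearly $a_{k+q}=a_k$.
The reflection in the root $\Lambda_0$ sends $k\Lambda_0+\rho$ to $(-k-h)\Lambda_0+\rho$, so $a_{-k-h}=-a_k$.
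By \eqref{eq:dim}, Weyl's dimension polynomial vanishes for $-h<k<0$.
For these $k$ the weight $k\Lambda_0+\rho$ is therefore orthogonal to a root, and $a_k=0$.
Thus $a_k=0$ for $q-h<k<q$ and $a_k=-a_{q-h-k}$, so the $a_k$ with $0\leq k<(q-h)/2$ determine the sequence.
\end{proof}

To apply this we need the small weights of $\Sp(3)$ and $\Ff$.
For $\Sp(3)$, the \emph{type} of $\mu$ is the list of the $|\mu_i|$ in decreasing order.
For $\Ff$, the vectors of $Q$ with $\mu\cdot\mu=1,2,3,4$ form four $W$-orbits, which we call types $1,2,3,4$.
They are the short roots, the long roots, the signed permutations of $(1,1,1,0)$ and $\frac12(3,1,1,1)$, and the doubles of the short roots.

In both groups the nonzero weights of $V_1$ are the short roots, and $S^2V_1\simeq V_2\oplus V_1\oplus V_0$.
So if $\mu$ is not a weight of $V_1$, then $m_2(\mu)$ is the number of ways of writing $\mu$ as an unordered sum of two short roots.
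The nonzero values are
\begin{equation}\label{eq:V2}
\begin{array}{c|ccc}
\Sp(3)&200&211&220\\ \hline m_2&2&1&1
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\Ff&2&3&4\\ \hline m_2&3&1&1
\end{array}\;.
\end{equation}

\section{Isospectrality}

\subsection{Isospectral characterization}
Two subsets of a normed lattice are \emph{norm-isospectral} if, for every $t$, they contain equally many elements of norm $t$.
For spheres and complex projective spaces put $\widetilde Q=Q$ and $\widetilde\LL_{\Gamma,\chi}=\LL_{\Gamma,\chi}$, with the norms of Theorem~\ref{thm:Lauret}.

\begin{theorem}\label{thm:char}
Let $M$ be any simply connected compact symmetric space of rank one, let $\Gamma,\Gamma'$ be finite subgroups of $T$, and let $\chi,\chi'$ be characters of them.
Then $\Delta_{\Gamma,\chi}$ and $\Delta_{\Gamma',\chi'}$ are isospectral if and only if $\widetilde\LL_{\Gamma,\chi}$ and $\widetilde\LL_{\Gamma',\chi'}$ are norm-isospectral.
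\end{theorem}

\begin{proof}
By Theorems~\ref{thm:Lauret} and \ref{thm:formula}, the spectral generating function is the theta function times an invertible power series that depends only on $M$.
\end{proof}

The passage from $Q$ to $\widetilde Q$ cannot be avoided.

\begin{theorem}\label{thm:nogo}
Let $M$ be $P^2(\Ha)$ or $P^2(\Oc)$.
For every norm on $Q\otimes\R$ there are isospectral operators $\Delta_{\Gamma,\chi}$ and $\Delta_{\Gamma,\chi'}$ such that $\LL_{\Gamma,\chi}$ and $\LL_{\Gamma,\chi'}$ are not norm-isospectral.
\end{theorem}

\begin{proof}
Suppose that some norm admits no such pair.
Let $\mu\in Q$, $w\in W$ and $\Gamma=\{t\in T:t^N=1\}$.
The characters of $\Gamma$ defined by $\mu$ and $w\mu$ give isospectral operators.
For large $N$, the least norms in the two sets of weights are $\norma{\mu}$ and $\norma{w\mu}$.
Hence the norm is $W$-invariant.

Let $\beta$ be a long root and let $\mathcal B=\{\mu\in Q:\norma{\mu}\leq\norma{\beta}\}$, a union of $W$-orbits.
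The average of $\mu$ over the stabilizer of $\beta$ in $W$ is $\frac{\mu\cdot\beta}{\beta\cdot\beta}\beta$.
By convexity, every $\mu\in\mathcal B$ satisfies $\mu\cdot\beta\leq\beta\cdot\beta$, and the same holds for every long root.
For $\Sp(3)$ this means $\norma{\mu}_\infty\leq2$.
For $\Ff$ it means $|\mu_i|+|\mu_j|\leq2$ for $i\neq j$, which forces $\mu\cdot\mu\leq4$.

For $\Sp(3)$ take $q=11$ and $s=(1,2,3)$, so that $\gamma_{q,s}$ is regular.
The vectors of $\LL_{q,s,u}$ with $\norma{\mu}_\infty\leq2$ are the following.
\[
\begin{array}{c|c|c}
\text{type}&u=4&u=3\\ \hline
110&(1,0,1)&(1,1,0)\\
200&(0,2,0)&\text{none}\\
211&(-2,-1,-1),\ (1,-1,-2)&(2,-1,1),\ (-2,1,1),\ (-1,-1,2),\ (-1,-2,-1)\\
220&(-2,0,2)&(-2,0,-2)\\
222&(2,-2,2)&(2,-2,-2)
\end{array}
\]
By \eqref{eq:V2} the multiplicities of $\lambda_0,\lambda_1,\lambda_2$ agree.
As $(q-h)/2=3$, the two operators are isospectral by Proposition~\ref{prop:regular}.
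But $\mathcal B$ contains the type $200$, so $\#(\mathcal B\cap\LL_{q,s,4})-\#(\mathcal B\cap\LL_{q,s,3})$ is $1$ or $-1$, a contradiction.

For $\Ff$ take $q=17$ and $s=(1,2,3,8)$.
The values of $|\mu\cdot s|$ on the pairs $\pm\mu$ of types $1$, $2$ and $3$ are
\begin{equation}\label{eq:values}
\begin{array}{c|l}
1&1,2,3,8;\quad 1,2,3,4,4,5,6,7\\
2&1,3;\ \ 2,4;\ \ 1,5;\ \ 7,9;\ \ 6,10;\ \ 5,11\\
3&0,2,4,6;\quad 5,7,9,11;\quad 4,6,10,12;\quad 3,7,9,13;\\
&0,2,3,3,5,5,6,8;\quad 0,1,2,3,5,6,8,9;\\
&0,1,1,2,7,8,9,10;\quad 9,10,11,12,12,13,14,15.
\end{array}
\end{equation}
The last four groups belong to the vectors with an entry $\pm\frac32$ in position $1,2,3,4$.
The values on type $4$ are twice those on type $1$.
We see that $\gamma_{q,s}$ is regular, and that the numbers of vectors of types $1,2,3,4$ are $2,2,3,1$ in $\LL_{q,s,1}$ and $2,1,5,2$ in $\LL_{q,s,2}$.
Since $3\cdot2+3+1=3\cdot1+5+2$ and $(q-h)/2=3$, the two operators are isospectral by \eqref{eq:V2} and Proposition~\ref{prop:regular}.

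Now $\mathcal B$ contains type $2$.
If it contains type $4$, then it contains type $3$, because $\frac12(3,1,1,1)$ is the midpoint of $(2,0,0,0)$ and $(1,1,1,1)$.
Therefore $\#(\mathcal B\cap\LL_{q,s,1})-\#(\mathcal B\cap\LL_{q,s,2})$ is $1$, $-1$ or $-2$, again a contradiction.
\end{proof}

\begin{remark}\label{rem:noformula}
For no $n\geq3$ does $P^{n-1}(\Ha)$ satisfy a formula as in Theorem~\ref{thm:Lauret} with an integer valued norm on $Q$.
Indeed, taking $\Gamma=\{t:t^N=1\}$ and $N\to\infty$ would give $\sum_km_k(\mu)z^k=R(z)z^{\norma{\mu}}$ for all $\mu\in Q$.
The first nonzero multiplicity of every weight would then be $m_0(0)=1$.
But $2\varepsilon_1$ first occurs in $V_2$, with multiplicity $n-1$.
\end{remark}

\subsection{Isospectral examples covered by the quaternionic and Cayley planes}
From now on all spectra are untwisted.

\begin{example}\label{ex:HP2}
Let $M=P^2(\Ha)$, $q=13$, $s=(1,2,3)$ and $s'=(1,2,4)$.
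Both generators are regular and $(q-h)/2=4$, so it suffices to compare the multiplicities of $\lambda_k$ for $k\leq3$.
The weights of these $V_k$ satisfy $\norma{\mu}_\infty\leq3$ and $\norma{\mu}_1\leq6$.
Up to sign, the nonzero vectors of the two lattices in this range are the following.
\[
\begin{array}{c|c|c}
\text{type}&\LL_{q,s,0}&\LL_{q,s',0}\\ \hline
211&(1,-2,1)&(2,1,-1)\\
310&(3,0,-1)&(1,0,3)\\
321&(1,3,2),\ (2,1,3)&(3,1,2),\ (-2,3,-1),\ (-1,3,2)\\
222&(2,2,-2)&\text{none}
\end{array}
\]
The types $321$ and $222$ do not occur in $U_2$.
Each has multiplicity one in $U_3$, hence in $V_3$, because there is exactly one semistandard tableau of shape $(3,3)$ with content $(3,2,1)$, and exactly one with content $(2,2,2)$.
So the quotients are isospectral.
They are not isometric, since only one of the lattices meets the type $222$.
\end{example}

\begin{example}\label{ex:OP2}
Let $M=P^2(\Oc)$, $q=17$, $s=(1,2,3,8)$ and $s'=(1,2,4,8)$.
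Both generators are regular, so neither lattice contains a vector of type $1$, $2$ or $4$.
By \eqref{eq:values}, $\LL_{q,s,0}$ contains exactly four pairs $\pm\mu$ of type $3$, and all of them are orthogonal to $s$.

Multiplication by $2$ permutes the entries of $s'$ cyclically, up to sign, modulo $17$.
None of the numbers $\pm1\pm2\pm4$ is divisible by $17$, and among the numbers $3\pm2\pm4\pm8$ only $3+2+4+8$ is.
Hence $\LL_{q,s',0}$ also contains exactly four pairs of type $3$, represented by
\[
\tfrac12(3,1,1,1),\quad\tfrac12(-1,3,1,1),\quad\tfrac12(-1,-1,3,1),\quad\tfrac12(-1,-1,-1,3).
\]
The multiplicities of $\lambda_0,\lambda_1,\lambda_2$ agree, and the quotients are isospectral by Proposition~\ref{prop:regular}.
The four displayed vectors are linearly independent, being the rows of a nonzero scalar matrix plus a skew-symmetric one.
The four vectors in $\LL_{q,s,0}$ lie in a hyperplane.
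So the quotients are not isometric.
\end{example}

\subsection{Isospectral examples covered by the other projective spaces}\label{subsec:complements}
Let $\mathcal V$ be $\C^{n+1}$ for $P^n(\C)$ and $\C^{2n}$ for $P^{n-1}(\Ha)$, and put $S^{a,b}=S^a\mathcal V\otimes S^b\mathcal V^*$.
In the first case $V_0\oplus\dots\oplus V_k\simeq S^{k,k}$.
In the second, $\mathcal V\simeq\mathcal V^*$ and $U_k\oplus S^{k+1,k-1}\simeq S^{k,k}$ over $\Sp(n)$.
In both cases the spectrum of the quotient by a group $\Gamma=\langle\gamma\rangle$ of order $q$ is therefore determined by
\[
B_\Gamma(z,w)=\sum_{a,b\geq0}\dim(S^{a,b})^\Gamma z^aw^b=\frac1q\sum_{l=0}^{q-1}\frac1{\det(1-z\gamma^l)\det(1-w\gamma^{-l})}.
\]

\begin{lemma}\label{lem:complement}
Let $q$ be a prime and $R$ a set of nonzero residues modulo $q$.
Suppose that the eigenvalues of $\gamma$ on $\mathcal V$ are $1$, with multiplicity $j$, and the $\xi_q^r$ with $r\notin R\cup\{0\}$, once each.
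Then $B_\Gamma$ depends only on $q$, $j$, $|R|$ and the polynomial $\sum(-z)^{|X|}(-w)^{|Y|}$, where $(X,Y)$ runs over the pairs of subsets of $R$ having the same sum modulo $q$.
\end{lemma}

\begin{proof}
The term $l=0$ depends only on $\dim\mathcal V$.
For $l\neq0$,
\[
\frac1{\det(1-z\gamma^l)}=\frac{(1-z)^{1-j}}{1-z^q}\prod_{r\in R}(1-z\xi_q^{lr}).
\]
Finally, $\frac1q\sum_{l=0}^{q-1}\prod_{r\in R}(1-z\xi_q^{lr})(1-w\xi_q^{-lr})$ is the stated polynomial, and its term $l=0$ depends only on $|R|$.
\end{proof}

\begin{example}\label{ex:HPn}
Let $M=P^{n-1}(\Ha)$ with $n\geq4$, $q=13$, $s=(2,4,5,6,0,\dots,0)$ and $s'=(2,3,4,6,0,\dots,0)$.
Here $R=\{\pm1,\pm t\}$ with $t=3$ and $t=5$.
For both values of $t$, the nine residues $a+bt$ with $a,b\in\{0,\pm1\}$ are distinct.
So the polynomial of Lemma~\ref{lem:complement} is the same, and the quotients are isospectral.
An isometry would make the two sets $R$ proportional, which is not the case since $\pm5\not\equiv3^{\pm1}\pmod{13}$.
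\end{example}

\begin{example}\label{ex:CPn}
Let $M=P^n(\C)$ with $n=3$ or $n\geq5$, $q=7$, $s=(3,4,5,6,0,\dots,0)$ and $s'=(2,4,5,6,0,\dots,0)$.
Here $R$ is $\{1,2\}$ or $\{1,3\}$.
Each has four distinct subset sums, so the quotients are isospectral.
Suppose that $s'\equiv ls+(c,\dots,c)$ up to order.
If $n=3$, the omitted residues are $\{0,1,2\}$ and $\{0,1,3\}$, and only the first set is an arithmetic progression modulo $7$.
If $n\geq5$, then $c\equiv0$ because $0$ is the only repeated entry, and the two sets $R$ would be proportional, whereas $3\not\equiv2^{\pm1}\pmod7$.
So the quotients are not isometric.
\end{example}

\begin{example}\label{ex:CP4}
Let $M=P^4(\C)$, $q=8$, $s=(3,4,5,6,7)$ and $s'=(2,4,5,6,7)$.
The omitted residues form the sets $R=\{0,1,2\}$ and $\{0,1,3\}$.
Only the first is an arithmetic progression modulo $8$, so the quotients are not isometric.

We compare the traces on $S^{k,k}$.
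Up to order, $s\equiv s'+(1,\dots,1)\pmod4$, so $\gamma_{8,s}^l$ and $\gamma_{8,s'}^l$ are conjugate in $\PU(5)$ for even $l$.
For odd $l$ and either generator $\gamma$, we have $\det(1-z\gamma^l)^{-1}=(1-z^8)^{-1}\prod_{r\in R}(1-z\xi_8^{lr})$.
With $e_l=\sum_{r\in R}\xi_8^{lr}$, the trace of $\gamma^l$ on $S^{k,k}$ is thus $1,|e_l|^2,|e_l|^2,1,0,0,0,0$ for $k\equiv0,\dots,7\pmod8$.
No two elements of $R$ differ by $4$, so $\sum_{l\text{ odd}}|e_l|^2=12$ in both cases.
Hence the quotients are isospectral.
\end{example}

\subsection{Orbifolds covered by the complex projective plane}
On $A_2$, the norm of Theorem~\ref{thm:Lauret} is the hexagonal norm $\norma{a}=\max(|a_1|,|a_2|,|a_3|)$.

\begin{theorem}\label{thm:hexagon}
Two norm-isospectral sublattices of finite index in $A_2$ differ by a permutation of the coordinates.
Consequently, isospectral quotients of $P^2(\C)$ by finite subgroups of $T$ are isometric.
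\end{theorem}

The proof takes place in the space $\mathcal P$ of odd periodic functions $\Z\to\R$.
We give it the inner product $\langle\varphi,\psi\rangle$ equal to the mean value of $\varphi\psi$, and write $\norma{\varphi}_2$ for the associated norm.
Define operators on $\mathcal P$ by
\[
\opS\varphi(k)=\sum_{n\geq1}\frac{\varphi(nk)}n,\qquad
\opD_d\varphi(k)=\varphi(dk),\qquad
\opE_d\varphi(k)=\begin{cases}\varphi(k/d)&\text{if }d\mid k,\\0&\text{otherwise.}\end{cases}
\]
The series converges because $n\mapsto\varphi(nk)$ is periodic with mean zero.

For $y\in\Q/\Z$ let $\sigma_y(k)=\sin(2\pi ky)$.
Let $\saw{y}$ be $y-\lfloor y\rfloor-\frac12$ for $y\notin\Z$, and $0$ for $y\in\Z$.
Then
\begin{equation}\label{eq:saw}
\saw{ky}=-\tfrac1\pi\,\opS\sigma_y(k),\qquad
\langle\sigma_y,\sigma_{y'}\rangle=\tfrac12(\delta_{y,y'}-\delta_{y,-y'}).
\end{equation}

\begin{lemma}\label{lem:operators}
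\begin{enumerate}
\item The operator $\opS$ is injective.
\item For every $d\geq1$ and $\varphi\in\mathcal P$ there is $\varphi^*\in\mathcal P$ with $\opE_d\opS\varphi=\opS\varphi^*$ and $\norma{\varphi^*}_2\leq\norma{\varphi}_2$.
\item If $X,X'$ are finite multisets in $\Q/\Z$ with $\sum_{y\in X}\sigma_y=\sum_{y\in X'}\sigma_y$, then either $X$ and $X'$ have a common element or $X=-X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varphi\neq0$ have period $q$, and let $e$ be the largest value of $\gcd(k,q)$ with $\varphi(k)\neq0$.
The function $k\mapsto\varphi(ek)$ is nonzero and odd, has period $q/e$, and vanishes when $\gcd(k,q/e)>1$.
So it is a nontrivial combination $\sum c_\eta\eta$ of odd Dirichlet characters modulo $q/e$.
Then $\opS\varphi(ek)=\sum c_\eta L(1,\eta)\eta(k)$, which is not identically zero by Dirichlet's theorem.

(2) Since $\opE_{dd'}=\opE_d\opE_{d'}$, we may assume that $d=p$ is prime.
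Put $\psi=\sum_{j\geq0}p^{-j}\opD_p^j\varphi\in\mathcal P$, so that $\varphi=(1-\frac1p\opD_p)\psi$, and define
\[
\varphi^*=(1-\tfrac1p\opD_p)\opE_p\psi=\opE_p\psi-\tfrac1p\psi.
\]
The operator $\opS(1-\frac1p\opD_p)$ is given by the series defining $\opS$ restricted to $n$ prime to $p$, so it commutes with $\opE_p$.
Hence $\opS\varphi^*=\opE_p\opS\varphi$.
We have $\norma{\opE_p\psi}_2^2=\frac1p\norma{\psi}_2^2$ and $\langle\opE_p\psi,\psi\rangle=\frac1p\langle\psi,\opD_p\psi\rangle$.
Expanding the squares gives
\[
\norma{\varphi}_2^2-(p-1)\norma{\varphi^*}_2^2=p^{-2}\norma{\psi-\opD_p\psi}_2^2\geq0.
\]

(3) Characters of $\Z$ are linearly independent, so $X\sqcup(-X')=(-X)\sqcup X'$ as multisets.
If $X$ and $X'$ are disjoint, then $X$ is contained in $-X$, and so equals it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hexagon}]
The second assertion follows from the first and Theorem~\ref{thm:Lauret}, since $\LL_\Gamma$ determines the image of $\Gamma$ in $\PU(3)$.

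\smallskip
\emph{Step 1: counting points.}
Let $\LL\subset A_2$ have index $q$, and let $\{i,j,l\}=\{1,2,3\}$.
Let $d_i>0$ generate the group of $i$-th coordinates of $\LL$, and choose $w^i\in\LL$ with $i$-th coordinate $d_i$.
Then $w^i$ and $\frac q{d_i}(\varepsilon_j-\varepsilon_l)$ form a basis of $\LL$.
Put $x_{ij}=-d_iw^i_j/q$, so that
\begin{equation}\label{eq:sum}
x_{ij}+x_{il}=d_i^2/q.
\end{equation}
The class of $x_{ij}$ in $\Q/\Z$ does not depend on the choice of $w^i$.
Together with $q$ and $d_i$, it determines $\LL$.

The six sides of the hexagon $\norma{a}=k$ are the segments $\pm\{a_i=k,\ a_j\leq0,\ a_l\leq0\}$.
Such a side can meet $\LL$ only if $k=d_ib$ for an integer $b$.
Its lattice points are then $\pm\big(bw^i+t\frac q{d_i}(\varepsilon_j-\varepsilon_l)\big)$, for the integers $t$ in $[-bx_{il},bx_{ij}]$.
Counting endpoints with weight $\frac12$, there are $bd_i^2/q-\saw{bx_{ij}}-\saw{bx_{il}}$ of them.
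So the number $N(k)$ of vectors of norm $k\geq1$ in $\LL$ satisfies
\[
\tfrac12N(k)=k\sum_{i:\,d_i\mid k}\frac{d_i}q-f(k),
\qquad
f(k)=\sum_{i:\,d_i\mid k}\ \sum_{j\neq i}\saw{kx_{ij}/d_i}.
\]
As $f$ is bounded, $N$ determines the periodic function $k\mapsto\sum_{d_i\mid k}d_i/q$, and then also $f$.
The mean of that periodic function is $3/q$.
Hence $N$ determines $q$ and, by M\"obius inversion, the multiset $\{d_1,d_2,d_3\}$.

Let $\LL'$ be norm-isospectral to $\LL$, and mark its data with primes.
After permuting coordinates we have $q'=q$, $d_i'=d_i$, $d_1\leq d_2\leq d_3$ and $f'=f$.
A common divisor of two of the $d_i$ divides every vector of both lattices.
Dividing by it, we may assume that the $d_i$ are pairwise coprime.

Since $\frac q{d_i}(\varepsilon_j-\varepsilon_l)\in\LL$, the number $r_{ij}=q/(d_id_j)$ is an integer.
We have $x_{ij}=u_{ij}/r_{ij}$ with $u_{ij}=-w^i_j/d_j\in\Z$.
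In the coordinates $(a_i,a_j)$, the determinant of $w^i$ and $w^j$ is $d_id_j(1-u_{ij}u_{ji})$, and it is divisible by $q$.
Therefore
\begin{equation}\label{eq:inverse}
u_{ij}u_{ji}\equiv1\pmod{r_{ij}}.
\end{equation}
In particular $x_{ij}$ has order exactly $r_{ij}$ in $\Q/\Z$.

\smallskip
\emph{Step 2: the case $d_1<d_2$.}
If $r_{12}=1$ or $r_{13}=1$, then $x_{1j}=x'_{1j}=0$ in $\Q/\Z$ for some $j$, and $\LL=\LL'$.
So assume that both exceed $1$.
The $(i,j)$ term of $f$ has period $q/d_j$.
For $j\neq1$ it is orthogonal to $\sigma_{d_1/q}$, because $d_j\nmid d_1$.
For $j=1$, with $r=r_{1i}$, its inner product with $\sigma_{d_1/q}$ is
\[
\frac{d_1}q\sum_{b\bmod r}\saw{bu_{i1}/r}\sin\frac{2\pi b}r
=\frac{d_1}q\sum_{b\bmod r}\saw{b/r}\sin\frac{2\pi bu_{1i}}r
=-\frac{d_1}{2q}\cot(\pi x_{1i}),
\]
by \eqref{eq:inverse} and the classical finite Fourier transform of $\saw{\cdot}$.
Thus $f$ determines
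\[
\cot(\pi x_{12})+\cot(\pi x_{13})=\frac{2\sin(\pi d_1^2/q)}{\cos\pi(x_{12}-x_{13})-\cos(\pi d_1^2/q)}.
\]
The numerator is nonzero, since $d_1^2<d_1d_2\leq q$.
So $x_{12}-x_{13}$ is determined up to sign modulo $2$.
With \eqref{eq:sum} this gives $\{x_{12},x_{13}\}=\{x'_{12},x'_{13}\}$ in $\Q/\Z$.
Hence $\LL'$ is $\LL$ or its image under the transposition $(2\,3)$.

\smallskip
\emph{Step 3: the case $d_1=d_2$.}
Now $d_1=d_2=1$.
Put $d=d_3$, $r=q/d$ and $u=u_{12}$, and regard the $x_{ij}$ as elements of $\Q/\Z$.
Then $x_{12}=u/q$ has order $q$, and $x_{13}=(1-u)/q$ has order $r$, so $\gcd(1-u,q)=d$.
If $x_{ij}=x'_{i'j'}$ for some indices with $d_i=d_{i'}=1$, then the two lattices differ by a permutation.
We suppose that there is no such coincidence and derive a contradiction.

Write $\tau_{ij}=\sigma_{x_{ij}}-\sigma_{x'_{ij}}$, and put
\[
A=\tau_{12}+\tau_{21},\qquad B=\tau_{13}+\tau_{23},\qquad C=\tau_{31}+\tau_{32}.
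\]
By \eqref{eq:saw}, the equality $f=f'$ reads
\begin{equation}\label{eq:ABC}
\opS(A+B)+\opE_d\opS C=0.
\end{equation}

If $d=1$, then $A+B+C=0$ by Lemma~\ref{lem:operators}(1).
By part (3) of that lemma, the multiset of the six $x_{ij}$ is stable under negation.
Its sum is $3/q$ by \eqref{eq:sum}, so $q\mid6$.
Both $u$ and $1-u$ are units modulo $q$, which forces $q\in\{1,3\}$ and leaves only one possible $u$.
Then $x_{12}=x'_{12}$, a contradiction.

Let $d>1$.
The frequencies in $A$ have order $q$ and those in $B$ have order $r\neq q$, so $A$ and $B$ are orthogonal.
By \eqref{eq:inverse}, $C$ arises from $B$ by applying the map $v/r\mapsto v^{-1}/r$ to the frequencies.
This is a permutation of the elements of order $r$ that commutes with negation, so $\norma{C}_2=\norma{B}_2$ by \eqref{eq:saw}.
On the other hand, \eqref{eq:ABC} and Lemma~\ref{lem:operators} give $A+B=-C^*$ with $\norma{C^*}_2\leq\norma{C}_2$.
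Therefore
\[
\norma{A}_2^2+\norma{B}_2^2\leq\norma{B}_2^2,
\]
and $A=0$.

By Lemma~\ref{lem:operators}(3), the multiset $\{x_{12},x_{21}\}$ is stable under negation.
If $2x_{12}=0$, then $q=2$ and $x_{12}=x_{12}'$, which is excluded.
So $x_{21}=-x_{12}$, that is, $u^2\equiv-1\pmod q$.
This implies $4\nmid q$, and since $u\equiv1\pmod d$, it implies $d=2$.
Hence $r$ is odd.
By \eqref{eq:ABC}, the function $\opS B$ vanishes at all odd integers.
It has the odd period $r$, so it vanishes identically, and $B=0$.
Then $\{x_{13},x_{23}\}$ is also stable under negation.
Its sum is $2/q=1/r$ by \eqref{eq:sum}, so $r\mid2$.
Thus $r=1$ and $q=2$, which we have just excluded.
\end{proof}

\subsection{The least dimension}
In the last theorem the cyclic groups are arbitrary; they need not lie in the identity component of $\Iso(M)$.

\begin{theorem}\label{thm:five}
Let $M$ be a simply connected compact symmetric space of rank one.
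There are finite cyclic subgroups $\Gamma,\Gamma'$ of $\Iso(M)$ such that $\Gamma\ba M$ and $\Gamma'\ba M$ are isospectral and not isometric if and only if $\dim M\geq5$.
\end{theorem}

\begin{proof}
For $S^d$ with $d\geq5$, take the generators of the isospectral non-isometric lens spaces $L(11;1,2,3)$ and $L(11;1,2,4)$ and extend them by an identity block \cite{Ik,Sh,La}.
All other $M$ of dimension at least $5$ are covered by Examples~\ref{ex:HP2}, \ref{ex:OP2}, \ref{ex:HPn}, \ref{ex:CPn} and \ref{ex:CP4}.

The remaining spaces are $S^2$, $S^3$, $S^4$ and $P^2(\C)$.
For these we show that the spectrum determines $\Gamma=\langle\gamma\rangle$ up to conjugacy.
It determines $|\Gamma|$, through the volume.

\smallskip
\emph{Spheres.}
Suppose first that both groups preserve orientation.
For $S^1$ and $S^2$ such a group is determined by its order.
For $S^3$ and $S^4$ we use the theorem of Ikeda--Yamamoto and Bari--Hunsicker \cite{IY,Ya,BH}: isospectral quotients of $S^3$, or of $S^4$, by finite cyclic groups of rotations are isometric.

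In general, knowing the spectrum of $\Gamma\ba S^d$ is the same as knowing the Molien series $H(z)=|\Gamma|^{-1}\sum_{g\in\Gamma}\det(1-zg)^{-1}$.
Write $H=H^++H^-$ according to the sign of $\det g$.
Since $H^\pm(1/z)=\pm(-z)^{d+1}H^\pm(z)$, both parts are determined by $H$.
The value $H^-(0)$ tells whether $\det\gamma=-1$.
In that case $\gamma$ is conjugate to $\gamma_0\oplus(-1)$ with $\gamma_0\in\SO(d)$, and $(1-z)H^++(1+z)H^-$ is the Molien series of $\langle\gamma_0\rangle$.

For two such groups with isospectral quotients, the previous paragraph therefore allows us to assume that $\gamma_0'=\gamma_0^l$, with $l$ prime to the order of $\gamma_0$.
We can choose $l$ odd, and then $\gamma'=\gamma^l$ generates $\Gamma$.

\smallskip
\emph{The plane $P^2(\C)$.}
If both groups are holomorphic, they are conjugate to images of subgroups of $T$, and Theorem~\ref{thm:hexagon} applies.
For a holomorphic group the multiplicity of $\lambda_1$ is $2$ plus the number of roots in $\LL_\Gamma$, which is even.

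An antiholomorphic $\gamma$ is induced by an antiunitary operator $J$ on $\C^3$.
By Wigner's normal form \cite{Wi}, $J$ is determined up to unitary conjugacy by the eigenvalues of $J^2$, and it is conjugate to
\[
J_\zeta(v_1,v_2,v_3)=(\zeta\bar v_2,\bar v_1,\bar v_3),\qquad J_\zeta^2=\diag(\zeta,\bar\zeta,1),
\]
for some $\zeta$.
If $\zeta$ has order $r$, then $|\Gamma|=2r$.
For odd $l$ the operator $J_\zeta^l$ is conjugate to $J_{\zeta^l}$, so $\Gamma$ is determined up to conjugacy by $r$.

It remains to tell such a group from a holomorphic one.
The multiplicity of $\lambda_1$ is the dimension of the real space of traceless Hermitian matrices that commute with $J_\zeta$.
For $r=1$ the operator $J_\zeta$ is a real structure, and this dimension is $5$.
For $r\geq2$ the only such matrices are the multiples of $\diag(1,1,-2)$.
The multiplicity is odd in both cases, and the proof is complete.
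\end{proof}

\begin{remark}\label{rem:erratum}
Tables 4 and 6 of the arXiv version of \cite{La} list untwisted isospectral pairs for $P^2(\C)$ and $P^1(\Ha)=S^4$.
The groups in each pair are not conjugate in $G$, but the center of $G$ acts trivially on $M$, and by Theorem~\ref{thm:five} the quotients are isometric.
For instance, for $q=6$ the vectors $(0,1,5)$ and $(1,2,3)$ differ by a permutation and the addition of $(2,2,2)$.
\end{remark}

\end{document}
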